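# A short solution of the conjugacy problem for groups commensurable with Houghton's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox proved that every group commensurable with a Houghton group $H_n$, $n\ge2$, has solvable conjugacy problem. We give a short, self-contained proof. After passing to a subgroup of finite index, conjugacy is decided by three systems of linear equations over $\mathbb Z$: one for translation lengths, one for cycle structure, and one for parity. The method also solves the uniform twisted conjugacy problem in all these groups.

## 1. Introduction

Fix $n\ge 2$ and let $X=\{1,\dots,n\}\times\mathbb N$, a union of $n$ rays. For $y=(i,k)$ write $y+m=(i,k+m)$. Permutations act on the right, and $c^x=x^{-1}cx$. "Almost all" means all but finitely many, and two sets are *almost equal* if their symmetric difference is finite. Let $F$ be the group of finitely supported permutations of $X$, and $A$ its subgroup of even permutations.

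Houghton's group $H_n$ [H] consists of the permutations $h$ for which there are integers $t_1(h),\dots,t_n(h)$ with $yh=y+t_i(h)$ for almost all $y$ on ray $i$. It is finitely generated, and $t=(t_1,\dots,t_n)\colon H_n\to\mathbb Z^n$ is a homomorphism with kernel $F$. Two groups are *commensurable* if they have isomorphic subgroups of finite index.

### Previous results

Antolín, Burillo and Martino [ABM] solved the conjugacy problem in $H_n$. Burillo, Cleary, Martino and Röver [BCMR] determined its automorphisms and commensurations. Solvability of the conjugacy problem is not a commensurability invariant in general, but Cox proved the following.

**Main Theorem** (Cox [C]). *For $n\ge2$, every group commensurable with $H_n$ has solvable conjugacy problem.*

Cox's proof is, to my knowledge, the only one in the literature. It solves the twisted conjugacy problem in $H_n$ by bounding conjugators. It then determines normalisers of finite-index subgroups and computes the translation lattices of centralisers, in order to solve the twisted problem in certain finite-index subgroups $U_p$. Finally it applies the orbit decidability theorem of Bogopolski, Martino and Ventura [BMV].

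### What is new

We prove the following stronger statement directly. The proof uses none of those steps and no result of [ABM], [BCMR], [BMV] or [C].

**Theorem 1.** *Let $G$ be a finitely generated group with a finite-index subgroup $U_0$ that is identified with a group $A\le U_0\le H_n$. Let $A\le K\le G$. There is an algorithm which, given words $a,b$ in the generators of $G$, decides whether $a^x=b$ for some $x\in K$.*

Here $U_0$ may have infinite index in $H_n$. The Main Theorem follows by taking $K=G$. Indeed, a group commensurable with $H_n$ is finitely generated, and every finite-index subgroup of $H_n$ contains the infinite simple group $A$.

Theorem 1 is proved in Sections 2–4. In Section 5, which is not needed for the Main Theorem, we deduce a result that Cox obtained for $H_n$ and the subgroups $U_p$.

**Theorem 2.** *Let $G$ be commensurable with $H_n$, $n\ge2$. There is an algorithm which, given $a,b\in G$ and $\phi\in\operatorname{Aut}(G)$ (by its values on generators), decides whether $\phi(x)^{-1}ax=b$ for some $x\in G$.*

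We use three textbook facts.

* **(F1)** The group $A$ is infinite and simple, and conjugation gives an isomorphism $\operatorname{Sym}(X)\to\operatorname{Aut}(A)$ [DM, §§8.1–8.2].
* **(F2)** A finite-index subgroup $U$ of a finitely generated group is finitely generated. One can decide whether a word represents an element of $U$ and, if so, rewrite it in the generators of $U$ (Schreier rewriting).
* **(F3)** Given a finite system of linear equations and congruences over $\mathbb Z$, one can decide whether it has a solution, find one if so, and compute generators for the solutions of the homogeneous system.

The description of orbits in Lemma 3, the counting of points along an infinite orbit, and the divisibility condition in Step 0 are ideas from [ABM]. The invariant $\Delta$ below is a variant of the transfer character of a commensurated subset [Co, §4.H]. Lemma 5 is the orbit–stabiliser step familiar from conjugacy algorithms for nilpotent groups.

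## 2. The action of $G$ on $X$

The subgroup $F/A$ of $H_n/A$ is normal of order 2, hence central, and it contains all commutators. Thus $[g^2,h]=[g,h]^2=1$ in $H_n/A$. All squares in this finitely generated group are therefore central, so its centre has finite index.

Intersect $U_0$ with the preimage of this centre, and take the normal core in $G$. Since $A$ has no proper subgroup of finite index, the resulting group $U$ satisfies
$$A\le U\le H_n,\qquad U/A\text{ is abelian},\qquad U\trianglelefteq G,\qquad d:=[G:U]<\infty .$$

The elements of order 3 in $U$ lie in $\ker t=F$, are even, and generate $A$. So $A$ is characteristic in $U$ and normal in $G$. By (F1), conjugation on $A$ gives a homomorphism $G\to\operatorname{Sym}(X)$, $g\mapsto\bar g$, which is the inclusion on $U$. We write $yg$ for $y\bar g$. This action need not be faithful, but
$$g\mapsto \bar g\ \text{ is injective on each coset of }U. \tag{1}$$

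An element of $H_n$ has a finite description: its translation vector and a table of its exceptional values. By (F2), this description can be computed from any word representing an element of $U$.

The action of $G$ is also computable. Fix $o\in X$ and store the point $og$ for each $g$ in a finite symmetric generating set of $G$. Given $y\in X$, search for $u\in U$ with $y=ou$; one exists because $A$ is transitive. Then $yg=(og)u^g$, and $u^g\in U$.

## 3. Three lemmas

### Orbits

For $c\in G$ we have $c^d\in U$. Let $q(c)$ be the product of the nonzero numbers $|t_i(c^d)|$, or $1$ if there are none.

**Lemma 3.** *Let $c\in G$ be given.*

1. *Each orbit of $c$ is the union of a finite set and finitely many progressions $\{y+jq(c):j\ge0\}$. The orbit of a given point can be computed in this form.*
2. *There are finitely many infinite orbits, and they can be listed.*
3. *One can decide whether $\bar c$ commutes with an odd element of $F$.*

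For sets of the form in part 1, Boolean operations and tests for finiteness or almost equality are effective.

*Proof.* Put $h=c^d$. Compute a set $B=\{(i,k):k\le N\}$ such that $yh^{\pm1}=y\pm t_i(h)$ for all $i$ and all $y\notin B$ on ray $i$.

Follow a sequence $y,yh,yh^2,\dots$. From a point outside $B$ on ray $i$, it is constant if $t_i(h)=0$, runs forever along a progression if $t_i(h)>0$, and reaches $B$ if $t_i(h)<0$. As $B$ is finite, after finitely many steps we see it either repeat or enter such a progression. The same holds for $h^{-1}$. This computes the orbits of $h$ and shows that each infinite one meets $B$. The $c$-orbit of $y$ is the union of the $h$-orbits of $y,yc,\dots,yc^{d-1}$, which proves parts 1 and 2.

For part 3, compute the complement $P$ of the union of the infinite orbits. If $f\in F$ commutes with $\bar c$, its support is finite and $c$-invariant, so it lies in $P$. If $P$ is finite, we can therefore test all candidates.

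If $P$ is infinite, the answer is yes. Indeed, $h$ fixes $P\setminus B$ pointwise, so $\bar c$ has infinitely many cycles of length dividing $d$. Take two of the same length $r$, through points $y$ and $z$. If $r$ is even, either cycle is an odd permutation commuting with $\bar c$. If $r$ is odd, the product of the transpositions $(yc^j\ \ zc^j)$, $0\le j<r$, is one. ∎

### Conjugacy by finitely supported permutations

For a permutation $c$ of $X$, define the *colour* $\chi_c(y)$ of a point $y$ to be

* the length of its $c$-orbit, if that orbit is finite;
* the almost-equality class of its $c$-orbit, otherwise.

Distinct infinite orbits of $c$ are disjoint, so they have distinct colours. If $\chi_c$ and $\chi_{c'}$ agree at almost all points, put
$$\Delta(c,c')=\sum_{y\in X}\big([\chi_{c'}(y)]-[\chi_c(y)]\big),$$
an element of the free abelian group with one basis element $[\kappa]$ for each colour $\kappa$.

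**Lemma 4.** *Let $c,c'\in\operatorname{Sym}(X)$ satisfy $yc=yc'$ and $\chi_c(y)=\chi_{c'}(y)$ for almost all $y$. If $\Delta(c,c')=0$, then $c$ and $c'$ are conjugate by an element of $F$.*

*Proof.* On the finite set where the two colourings differ, they use each colour equally often. So some $g\in F$ satisfies $\chi_{c'}(yg)=\chi_c(y)$ for all $y$. Also $\chi_{c^g}(yg)=\chi_c(y)$. Replacing $c$ by $c^g$, we may assume that $\chi_c=\chi_{c'}$.

Each colour class $Y$ is now invariant under both permutations, and they coincide on all but finitely many classes. It suffices to find a finitely supported conjugator on each $Y$.

If the colour of $Y$ is an integer $r$, discard the cycles common to $c$ and $c'$. What remains is a finite set on which both permutations have only cycles of length $r$. They are conjugate there.

Otherwise $Y$ is a single infinite orbit of both permutations. Identify $Y$ with $\mathbb Z$ so that $c$ is $k\mapsto k+1$ and $c'$ agrees with $c$ at all $k<0$. Let $f$ send $k$ to the image of $0$ under $(c')^k$. Then $f$ is a permutation of $\mathbb Z$ with $cf=fc'$, and it fixes every $k\le0$. Since $c$ and $c'$ agree at almost all points, there is an $s$ with $kf=k+s$ for all large $k$. For large $m$, the bijection $f$ therefore maps $\{1,\dots,m\}$ onto $\{1,\dots,m+s\}$. Hence $s=0$, and $f$ has finite support. ∎

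### The linear step

An *instance* is a triple $(V,a,b)$, where $a,b\in G$ and $V=\langle A,v_1,\dots,v_m\rangle\le U$. It is given by words for $a,b,v_1,\dots,v_m$. It is *positive* if $a^x=b$ for some $x\in V$, and *negative* otherwise. Write
$$C=\{a^x,\ b^x : x\in V\}.$$
A *difference function* for the instance is a computable map $\delta\colon C\times C\to M$ that is additive and invariant:
$$\delta(c,c'')=\delta(c,c')+\delta(c',c''),\qquad \delta(c^x,c'^x)=\delta(c,c')\quad(x\in V).$$
Here $M$ is either $\mathbb Z/2$ or a free abelian group on a set with decidable equality.

**Lemma 5.** *Given an instance $(V,a,b)$ and a difference function $\delta$, one can either show that the instance is negative, or compute an instance $(V',a,b')$ with the same answer such that $V'\le V$, its set $C'$ is contained in $C$, and $\delta$ vanishes on $C'\times C'$.*

*Proof.* The map $\theta(x)=\delta(a,a^x)$ is a homomorphism $V\to M$, because
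$$\theta(xz)=\delta(a,a^z)+\delta(a^z,a^{xz})=\theta(z)+\theta(x).$$
It kills the perfect group $A$. Since $V/A$ is abelian, $(e_j)\mapsto v_1^{e_1}\cdots v_m^{e_m}A$ is a surjective homomorphism $\mathbb Z^m\to V/A$.

Any $x\in V$ with $a^x=b$ satisfies $\theta(x)=\delta(a,b)$. So the instance is negative if the linear system
$$e_1\theta(v_1)+\dots+e_m\theta(v_m)=\delta(a,b)$$
has no integer solution. Otherwise (F3) gives $w\in V$ with $\theta(w)=\delta(a,b)$, and generators modulo $A$ for $V'=\ker\theta$. Put $b'=b^{w^{-1}}$. All conjugators from $a$ to $b$ in $V$ lie in $V'w$, so $(V',a,b')$ has the same answer.

Finally, $\delta(a,b')=\delta(a^w,b)=\delta(a,b)-\theta(w)=0$. For $x\in V'$ we get $\delta(a,a^x)=0$ and $\delta(a,b'^x)=\theta(x)+\delta(a,b')=0$. By additivity, $\delta$ vanishes on $C'\times C'$. ∎

To *reduce by $\delta$* means to apply Lemma 5, stop if it gives a negative answer, and otherwise rename $V',b',C'$ as $V,b,C$. The element $a$ never changes, while $V$ and $C$ can only shrink.

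## 4. Proof of Theorem 1

**Step 0: a subgroup of finite index.** The group $U/A$ is finitely generated abelian. We may therefore fix in advance elements $u_1,\dots,u_m$ with $K\cap U=\langle A,u_1,\dots,u_m\rangle$, and a finite set $T$ with $K=(K\cap U)T$.

Given $a$ and $b$, put $q=q(a)$ and $V=\langle A,u_1^q,\dots,u_m^q\rangle$. Then $K$ is the union of the cosets $Vg$, where $g=u_1^{e_1}\cdots u_m^{e_m}\tau$ with $0\le e_j<q$ and $\tau\in T$. It suffices to decide the finitely many instances $(V,a,b^{g^{-1}})$. Consider one of them, and call it $(V,a,b)$. Since $t(V)\subseteq q\mathbb Z^n$, Lemma 3(1) gives
$$Ox\text{ is almost equal to }O\quad\text{for every orbit $O$ of $a$ and every }x\in V. \tag{2}$$

**Step 1: translation lengths.** Conjugation by $V\le U$ preserves each coset of $U$. So if $a^{-1}b\notin U$, the instance is negative. Otherwise $C\subseteq aU$, and
$$\delta_1(c,c')=t(c^{-1}c')$$
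is a difference function, because $t$ is a homomorphism from $U$ to an abelian group. Reduce by $\delta_1$.

Now for all $c,c'\in C$ the set $D(c,c')=\{y:yc\ne yc'\}$ is finite. It is computable, being the support of $c'c^{-1}\in U$.

**Step 2: cycle structure.** Call $c\in C$ *matched* if every infinite orbit $O$ of $a$ is almost equal to an orbit $O_c$ of $c$. This property is decidable by Lemma 3. It holds for $a$, and by (2) it is preserved by conjugation by $V$. So if $b$ is not matched, the instance is negative. Otherwise every $c\in C$ is matched.

Let $E_c$ be the union of the sets $O\setminus O_c$ and of the finite $a$-orbits that meet $D(a,c)$. By Lemma 3, $E_c$ is finite and computable. A finite $a$-orbit that misses $D(a,c)$ is also a $c$-orbit, so $\chi_{\bar c}=\chi_{\bar a}$ outside $E_c$. Hence
$$\delta_2(c,c')=\Delta(\bar c,\bar c')$$
is defined on $C\times C$, and is computed by summing over $E_c\cup E_{c'}$. It is additive by its formula.

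Each infinite orbit of $c$ contains a point outside $E_c$, so it is almost equal to an orbit of $a$. By (2), $\chi_{\bar c^x}(yx)=\chi_{\bar c}(y)$ for all $y\in X$ and $x\in V$. Reindexing the sum shows that $\delta_2$ is invariant. Reduce by $\delta_2$.

By Lemma 4, $\bar c$ and $\bar c'$ are now conjugate by an element of $F$ for all $c,c'\in C$.

**Step 3: parity.** Use Lemma 3(3) to decide whether $\bar a$ commutes with an odd element $z\in F$.

Suppose it does, and let $f\in F$ conjugate $\bar a$ to $\bar b$. Then so does $zf$, and one of $f,zf$ lies in $A$.

Suppose it does not. Then neither does any $\bar c$ with $c\in C$. So all $f\in F$ with $\bar c^f=\bar c'$ have the same parity, which we call $\delta_3(c,c')\in\mathbb Z/2$. This function is additive because conjugators compose. It is invariant because $f^x$ conjugates $\bar c^x$ to $\bar c'^x$. To compute it, search through $F$ for a conjugator: the equation $ycf=yfc'$ need only be checked on the finite set
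$$D(c,c')\cup\operatorname{supp}f\cup(\operatorname{supp}f)c^{-1}.$$
Reduce by $\delta_3$.

In either case, if the algorithm has not stopped, then $\bar a^f=\bar b$ for some $f\in A\le V$. Both $a^f$ and $b$ lie in $aU$, so $a^f=b$ in $G$ by (1). The instance is positive.

This proves Theorem 1, and with it the Main Theorem. ∎

*Remark.* The version of [C] dated July 2017 treats parity in its §6.2 by means of a homomorphism $H_n\to\{\pm1\}$ extending the sign. For $n\ge3$ no such homomorphism exists, since a transposition is a commutator in $H_n$. Step 3 uses the sign only on $F$.

## 5. Twisted conjugacy

Let $U$ now be any finite-index subgroup of $H_n$. Choose $p\ge1$ such that $h^p\in U$ for all $h\in H_n$, and put
$$\Gamma=\{c\in\operatorname{Sym}(X) : (y+p)c=yc+p\text{ for almost all }y\}.$$
Then $H_n\subseteq\Gamma$. Splitting each ray into its $p$ residue classes identifies $\Gamma$ with $H_{np}\rtimes S_{np}$, where $S_{np}$ permutes the new rays. So Theorem 1 applies to $\Gamma$, with $K=U$.

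The following lemma is essentially due to [BCMR]. We include a proof.

**Lemma 6.** *Every automorphism $\psi$ of $U$ is conjugation by an element of $\Gamma$.*

*Proof.* As in Section 2, $A$ is characteristic in $U$. By (F1), $\psi|_A$ is conjugation by some $c\in\operatorname{Sym}(X)$. For $u\in U$, the permutations $\psi(u)$ and $u^c$ induce the same automorphism of $A$, so they are equal. Thus, for each $u\in U$ and almost all $y$,
$$(y+t_i(u))c=yc+t_j(\psi(u)), \tag{3}$$
where $i$ and $j$ are the rays containing $y$ and $yc$.

Fix $i$ and take $u\in U$ with $t_i(u)=p$. By (3), $c$ maps a tail of each residue class modulo $p$ in ray $i$ into a single ray $j$, by a formula $(i,k)\mapsto(j,\lambda k+\mu)$. Necessarily $\lambda>0$. Applying (3) on this class to $p$-th powers of arbitrary elements of $U$ gives $t_j\circ\psi=\lambda t_i$ on $U$.

For $i\ne i'$, some $u\in U$ has $t_i(u)>0>t_{i'}(u)$. So the restrictions of $t_1,\dots,t_n$ to $U$ are nonzero, and none is a positive multiple of another. Hence $i$ determines $j$ and $\lambda$, and $j$ determines $i$. Since $c$ is onto, the image of ray $i$ is almost equal to ray $j$. That image has density $1/\lambda$ in ray $j$, so $\lambda=1$. Therefore $c\in\Gamma$. ∎

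*Proof of Theorem 2.* The finitely generated group $G$ has only finitely many subgroups of each finite index. So it has a characteristic finite-index subgroup $U$ that is identified with a finite-index subgroup of $H_n$.

Write $x=ug$, with $u\in U$ and $g$ in a fixed finite transversal. The equation $\phi(x)^{-1}ax=b$ becomes
$$\psi(u)^{-1}u=w,\qquad\text{where }\ \psi(u)=\phi(u)^a\ \text{ and }\ w=a^{-1}\phi(g)bg^{-1}.$$
If $w\notin U$, there is no solution for this $g$. Otherwise, search through $\Gamma$ for an element $c$ such that $\psi(u)=u^c$ for each generator $u$ of $U$. These equations can be tested using finite descriptions, and the search ends by Lemma 6.

The equation now reads $c^u=cw$. Theorem 1, applied to $\Gamma$, decides whether it has a solution $u\in U$. ∎
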